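\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HA}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\inv}{^{-1}}
\newcommand{\ideal}{\vartriangleleft}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Enveloping Hecke $C^*$-algebras and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 20C08, 22D25}
\keywords{Hecke algebra, enveloping $C^*$-algebra, Morita equivalence, polynomial growth}

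\begin{abstract}
Kaliszewski, Landstad and Quigg proved that for a Schlichting pair $(G,H)=(N\rtimes Q,M\rtimes R)$ with $M\ideal N$ and $R\ideal Q$, the closure of the Hecke algebra $\HA$ in $C^*(G)$ is Morita-Rieffel equivalent to a crossed product by $Q/R$. We give a version for arbitrary Schlichting pairs, and ask when the crossed product accounts for \emph{all} representations of $\HA$. Our main result shows that it does so whenever $\HA$ has an enveloping $C^*$-algebra, provided that $H$ lies in a subnormal subgroup which is locally pro-(virtually nilpotent). This covers the pairs above when $N$ has polynomial growth and $R$ is merely subnormal, and all Hecke pairs in metanilpotent groups. For $N$ abelian and $R$ normal we decide exactly when the enveloping algebra exists. A triangle group shows that the hypothesis cannot be omitted: its Hecke algebra has an enveloping $C^*$-algebra which differs even from that of the $L^1$-Hecke algebra.
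\end{abstract}

\maketitle

\section*{Introduction}

When a subgroup $H$ of a group $G$ is commensurable with its conjugates, $(G,H)$ is called a \emph{Hecke pair}, and the finitely supported functions on $H\backslash G/H$ form the \emph{Hecke algebra} $\HA$. After passing to the Schlichting completion \cite{tza,klq1}, $H$ is compact and open in $G$. Its characteristic function $p$ is then a projection in $A=C^*(G)$, and $\HA$ is dense in $pAp$. This corner sees only those representations of $\HA$ which come from unitary representations of $G$. The enveloping algebra $C^*(\HA)$ sees all of them, but need not exist \cite{hall}.

In \cite{klq2}, Kaliszewski, Landstad and Quigg study the pairs
\begin{equation}\label{setup}
G=N\rtimes Q,\qquad H=M\rtimes R,\qquad M<N,\quad R<Q.
\end{equation}
Their main result \cite[Theorem~4.1]{klq2} says that if $M\ideal N$ and $R\ideal Q$, then $pAp$ is Morita-Rieffel equivalent to $I_0\times Q/R$ for a certain ideal $I_0$ of $C^*(N)^R$. Besides requiring normality, this theorem says nothing about $C^*(\HA)$, whereas for $R=\{e\}$ one knows that $C^*(\HA)=pAp$ \cite{klq1}. One would like to say, for every Hecke pair, that $C^*(\HA)$ is equivalent to the crossed product as soon as it exists. We show that this is false in general, and prove it under a growth condition.

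Section~\ref{prelim} fixes conventions. In Section~\ref{groups} we introduce the growth condition, property (VN), and collect the group theory that we need.

In Section~\ref{crossed} we take any pair $(G,H)$ and any normal subgroup $L\supset H$, and realize $pAp$ as a full corner in a crossed product by the discrete group $G/L$. This contains the Morita-Rieffel equivalence of \cite{klq2}. We also show that a representation of $\HA$ extends to $pAp$ exactly when its restriction to the Hecke algebra of $(L,H)$ is contractive. In particular $C^*(\HA)=pAp$ for every subnormal Hecke subgroup. These arguments are short, and they carry no information when $L=G$.

Section~\ref{growth} contains most of the work. We show that a representation which does not extend to $pAp$ grows exponentially in some direction, and that the rate of growth can be multiplied by any $t\ge1$ without destroying positivity or boundedness.

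The main result is Theorem~\ref{main} in Section~\ref{envelope}: if $H$ lies in a subnormal subgroup with property (VN), then either $C^*(\HA)=pAp$, or $\HA$ has no enveloping $C^*$-algebra at all. The second alternative cannot occur if all open subgroups of $H$ have odd index. In the abelian case of \cite{klq2} we determine exactly which alternative holds.

Section~\ref{examples} gives examples. In Example~\ref{triangle}, which has the form \eqref{setup} with $Q=R=\Z/2$, the algebra $C^*(\HA)$ exists but is neither $pAp$ nor $C^*(pL^1(G)p)$. We know of no earlier example of this. We do not settle the case of general solvable or amenable groups; see Question~\ref{open}.

The closest earlier work is as follows. The equality $C^*(\HA)=pAp$ is proved in \cite{klq1} for directed pairs and for $H$ normal in a normal subgroup; see also \cite{exel}. Palma \cite{pal1} gave conditions under which $C^*(\HA)$ exists and equals $C^*(pL^1(G)p)$, and reduced the existence problem to ascendant subgroups containing $H$. In \cite{pal2} he proved that $C^*(pL^1(G)p)=pAp$ when $G$ has subexponential growth, and that $C^*(\HA)=pAp$ when $G$ is nilpotent. Pairs with $C^*(pL^1(G)p)\ne pAp$ appear in \cite{pal2,lp}. Semidirect products without normality are studied in \cite{lln}, and crossed products by Hecke pairs in \cite{pal3}. Our Section~\ref{crossed} adapts duality for graded $C^*$-algebras \cite{quigg} and is related to Meyer's induction theorem \cite{meyer}. Lemma~\ref{cone} adapts arguments of Margulis \cite{mar} and Conze--Guivarc'h \cite{cg}.

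\section{Preliminaries}\label{prelim}

Throughout, $G$ is a totally disconnected locally compact group and $H$ is a compact open subgroup of Haar measure $1$. We call $(G,H)$ a \emph{Schlichting pair} if also $\bigcap_x xHx\inv=\{e\}$. Semidirect products are topological. Elements of $G$ are regarded as unitary multipliers of $A=C^*(G)$, so that $p=\int_Hh\,dh$.

A subgroup $K\supset H$ is open, so $C^*(K)\subset A$. Put
\[
\HA_K=\spn\{pkp:k\in K\},\qquad X_K=\spn\{pk:k\in K\},
\]
and $\HA=\HA_G$. Continuous functions are applied to compactly supported measures by integration. A linear functional $\psi$ on $\HA_K$ is identified with the function $k\mapsto\psi(pkp)$.

A \emph{representation} is a unital $*$-homomorphism into the bounded operators on a nonzero Hilbert space. We say that $C^*(\HA)$ \emph{exists} if $\sup_\pi\|\pi(a)\|<\infty$ for every $a\in\HA$. Equalities between completions refer to the canonical maps. The first lemma is known \cite{klq1}.

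\begin{lem}\label{positive}
For a representation $\pi$ of $\HA_K$ the following are equivalent:
\begin{enumerate}
\item $\|\pi(a)\|\le\|a\|_A$ for all $a\in\HA_K$;
\item $\pi(ff^*)\ge0$ for all $f\in X_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (i), $\pi$ extends to $pC^*(K)p$, which gives (ii). Under (ii), each function $k\mapsto\ip{\pi(pkp)\xi,\xi}$ is continuous and positive definite. It therefore defines a positive functional of norm $\|\xi\|^2$ on $C^*(K)$. Evaluate it at $a^*a$.
\end{proof}

Such representations are called \emph{positive}. Thus $C^*(\HA)=pAp$ if and only if all representations of $\HA$ are positive. By (ii), positivity can be tested on compactly generated subgroups.

\begin{lem}\label{iterate}
Let a $*$-algebra act on a semi-inner product space so that $\ip{au,v}=\ip{u,a^*v}$. If $\limsup_k\ip{(a^*a)^ku,u}^{1/k}\le r$ for all $u$ in a spanning set, then $\|au\|^2\le r\|u\|^2$ for all $u$.
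\end{lem}

\begin{proof}
Put $b=a^*a$. The bound $\limsup_k\|b^ku\|^{1/k}\le r$ passes to linear combinations. Repeated use of the Cauchy--Schwarz inequality gives $\|bu\|^{2^j}\le\|b^{2^j}u\|\,\|u\|^{2^j-1}$, so $\|bu\|\le r\|u\|$.
\end{proof}

\subsection*{Notation}
For $g\in G$ put $\Sigma_g=HgH\cup Hg\inv H$. If $a=pgp$, then $(a^*a)^k$ is an average of elements of $\Sigma_g^{2k}$. The letters $c,c'$ denote positive constants which may change from line to line.

\section{Groups}\label{groups}

\subsection{Property (VN)}
A totally disconnected locally compact group has \emph{property \textup{(VN)}} if each compactly generated open subgroup $K$ has arbitrarily small open normal subgroups $C$ with $K/C$ virtually nilpotent. Subgroups of finitely generated virtually nilpotent groups are finitely generated. Hence every open subgroup of such a $K$ is compactly generated. There are two main sources of examples.

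\begin{itemize}
\item Nilpotent groups have (VN). Indeed, Willis \cite{wil} proved that a compactly generated totally disconnected nilpotent group has arbitrarily small compact open normal subgroups.
\item Let \eqref{setup} be a Schlichting pair with $M\ideal N$, and let $N/M$ be locally virtually nilpotent. By Gromov's theorem this means that $N$ has polynomial growth. The finite intersections of the groups $sMs\inv$, $s\in Q$, are normal in $N$ and form a base at $e$ \cite[Proposition~2.7]{klq2}. A finitely generated finite-by-(virtually nilpotent) group is virtually nilpotent, so $N$ has (VN).
\end{itemize}

\begin{lem}\label{NH}
If a closed normal subgroup $N$ of $G$ has \textup{(VN)}, then so does $NH$.
\end{lem}

\begin{proof}
A compact subset of $NH$ lies in $N_0H$ for some compactly generated open subgroup $N_0$ of $N$ normalized by $H$. Let $U\ideal H$ be open. Choose an open $M'\ideal N_0$ inside $U$ with virtually nilpotent quotient. Intersecting its finitely many $H$-conjugates, we may assume that $H$ normalizes $M'$. The elements of $U$ acting trivially on the finitely generated group $N_0/M'$ form an open normal subgroup $U'$ of $H$. Then $M'U'\subset U$ is open and normal in $N_0H$, and the image of $N_0/M'$ has finite index in the quotient.
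\end{proof}

The next proof follows that of the Hirsch--Plotkin theorem.

\begin{lem}\label{radical}
An open subnormal subgroup of $G$ with \textup{(VN)} is contained in a normal subgroup with \textup{(VN)}.
\end{lem}

\begin{proof}
We show that the product of two open normal subgroups $L_1,L_2$ with (VN) has (VN). It follows that a group with such a subgroup has a largest one, which is characteristic. The lemma then follows by induction along a subnormal series.

A compact subset of $L_1L_2$ lies in $K=\ip{K_1,K_2}$, where $K_i<L_i$ is open and generated by a compact set $E_i$. The subgroup $[K_1,K_2]$ is generated by the conjugates of the commutators $[E_1,E_2]$ under the set $K_1K_2$ \cite[5.1.7]{rob}. The group $J=\ip{K_1,[E_1,E_2]}<L_1$ is compactly generated, hence so is $J\cap L_2$. So $\ip{K_2,J\cap L_2}<L_2$ is compactly generated, and it contains $K_2'=K_2[K_1,K_2]$. Thus $K_2'$ is compactly generated, and by symmetry so is $K_1'=K_1[K_1,K_2]$. Both are normal in $K=K_1'K_2'$.

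A small open $U\ideal K_1'$ contains an open normal subgroup of $K_2'$, so the normal core $C$ of $U$ in $K$ is open. The group $K/C$ is a product of two finitely generated virtually nilpotent normal subgroups. By Fitting's theorem it is virtually nilpotent.
\end{proof}

\subsection{Virtually nilpotent groups}\label{affine}
Let $\Gamma$ be finitely generated and virtually nilpotent, and let $H<\Gamma$ be finite. Fix a torsion-free nilpotent normal subgroup $\Lambda$ of finite index. Put $\fa=(\Lambda/[\Lambda,\Lambda])\otimes\R$, and write $\bar n$ for the image of $n\in\Lambda$. The group $\Gamma$ acts on $\fa$ by conjugation through the finite group $\Gamma/\Lambda$. Fix an invariant inner product, and identify $\lambda\in\fa$ with the homomorphism $\lambda(n)=\ip{\lambda,\bar n}$.

Finite groups have no cohomology in positive degrees with coefficients in $\fa$. So $n\mapsto\bar n$ extends to a cocycle on $\Gamma$:
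\[
\overline{gg'}=\bar g+g\overline{g'}.
\]
On each finite subgroup it has the form $\bar h=v-hv$ for some $v\in\fa$. Subtracting a coboundary, we arrange that $\bar h=0$ for $h\in H$. Then $g\mapsto|\bar g|$ is subadditive, symmetric and $H$-biinvariant.

\begin{lem}\label{zk}
Let $\lambda\in\fa$ have stabilizer $H_\lambda$ in $H$. There are $z_k\in\Lambda$ commuting with $H_\lambda$ such that $\bar z_k-k\lambda$ is bounded for $k\ge1$.
\end{lem}

\begin{proof}
Given $n\in\Lambda$, average $\log n$ over $H_\lambda$ in the rational Mal'cev Lie algebra and exponentiate. A power of the result lies in $\Lambda$ and commutes with $H_\lambda$. So the image of the centralizer of $H_\lambda$ in $\Lambda$ spans the fixed space $\fa^{H_\lambda}$, and is therefore cocompact in it.
\end{proof}

\section{Crossed products}\label{crossed}

Let $L\ideal G$ contain $H$, and put $T=G/L$, a discrete group with identity $1$. The spaces $\HA_t=\spn\{pxp:x\in t\}$, $t\in T$, form a grading of $\HA$ with $\HA_1=\HA_L$.

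\subsection*{Restriction and induction}

\begin{prop}\label{restrict}
A representation $\pi$ of $\HA$ is positive if and only if its restriction to $\HA_L$ is positive.
\end{prop}

\begin{proof}
Suppose the restriction is positive. For $a\in\HA_t$ we have $a^*a\in\HA_L$, so $\|\pi(a)\|\le\|a\|_A$. For finite $F\subset T$, the matrices $(a_{st})_{s,t\in F}$ with $a_{st}\in\HA_{st\inv}$ form a $*$-subalgebra of $M_F(pAp)$. On it, $\pi$ applied entrywise is a bounded $*$-homomorphism. This extends to the closure, and so preserves positivity.

Write $f\in X_G$ as $\sum_{t\in F}f_t$ with $f_t$ supported in $t$. Then $(f_sf_t^*)$ is a positive matrix in this subalgebra, so $\pi(ff^*)=\sum_{s,t}\pi(f_sf_t^*)\ge0$. The converse is trivial.
\end{proof}

Recall that a subgroup is \emph{ascendant} if it is joined to $G$ by a well-ordered chain of subgroups, each normal in the next, with unions at limit stages.

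\begin{cor}\label{ascendant}
Proposition~\ref{restrict} holds for every ascendant subgroup $L\supset H$. If $H$ itself is ascendant, then $C^*(\HA)=pAp$. If $H$ lies in an ascendant subgroup of subexponential growth, then $C^*(pL^1(G)p)=pAp$.
\end{cor}

\begin{proof}
Use transfinite induction, with Lemma~\ref{positive}(ii) at limit stages. The second statement follows because $\HA_H=\C$. The third follows from Palma's theorem \cite{pal2} that representations of $pL^1(L)p$ are positive when $L$ has subexponential growth.
\end{proof}

\begin{lem}\label{induce}
Let $\psi$ be a linear functional on $\HA_L$ with $\psi(p)=1$. Suppose that there are constants $c_g$, $g\in L$, such that
\[
0\le\psi(f^*a^*af)\le c_g\,\psi(f^*f)
\]
whenever $a=pgp$ and $f\in\bigcup_t\HA_t$. Then $\psi$ is the restriction of a vector state of a representation of $\HA$.
\end{lem}

\begin{proof}
Extend $\psi$ by zero on the other $\HA_t$. These spaces are mutually orthogonal for the form $\psi(f'^*f)$. So the form is positive, and $\HA_L$ acts by bounded operators. Every $b\in\HA_t$ then acts boundedly, since $b^*b\in\HA_L$.
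\end{proof}

\subsection*{The crossed product}
Let $e_{s,t}$ be the matrix units of $\KK=\KK(\ell^2(T))$, and let $U$ be the left regular representation of $T$. Define
\begin{equation}\label{defI}
I=\overline{\spn}\{a\otimes e_{s,t}:a\in\HA_{s\inv t}\}\subset pAp\otimes\KK,
\qquad \beta_t=\Ad(1\otimes U_t).
\end{equation}

\begin{prop}\label{corner}
The algebra $pAp$ is isomorphic to a full corner of $I\times_\beta T$. Moreover, $I$ is Morita-Rieffel equivalent to the ideal of $C^*(L)$ generated by $\{xpx\inv:x\in G\}$.
\end{prop}

\begin{proof}
Put $q=p\otimes e_{1,1}$. The finite sums of the projections $\beta_t(q)$ form an approximate identity of $I$, so $q$ is full in $I\times_\beta T$. Let $u_t$ be the canonical unitaries, and put $\theta(a)=(a\otimes e_{1,t})u_t$ for $a\in\HA_t$. This defines a $*$-homomorphism of $\HA$ onto a dense subalgebra of $q(I\times_\beta T)q$. It is isometric on $\HA_L$, hence contractive by Proposition~\ref{restrict}. The integrated form of the covariant pair $(\mathrm{id},1\otimes U)$ sends $\theta(a)$ to $a\otimes e_{1,1}$. So $\theta$ is isometric.

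Choose $x_t\in t$. The map
\begin{equation}\label{conj}
a\otimes e_{s,t}\mapsto x_sax_t\inv\otimes e_{s,t}
\end{equation}
identifies $I$ with $P(C^*(L)\otimes\KK)P$, where $P=\sum_tx_tpx_t\inv\otimes e_{t,t}$. This proves the second statement.
\end{proof}

\begin{cor}\label{old}
In \eqref{setup}, suppose that $R\ideal Q$, and take $L=NR$. Let $I_0$ be the ideal of $C^*(N)^R$ generated by $\{sp_Ms\inv:s\in Q\}$, where $p_M$ is the averaging projection of $M$. Then $I\times_\beta T$ is Morita-Rieffel equivalent to $I_0\times Q/R$.
\end{cor}

\begin{proof}
Take $x_t\in Q$. Then $x_tpx_t\inv=(x_tp_Mx_t\inv)p_R$, and we have $p_RC^*(L)p_R\cong C^*(N)^R$ \cite[Section~3]{klq2}. So \eqref{conj} identifies $I$ with a full corner of $I_0\otimes\KK$. This identification does not depend on the choice of $x_t\in Q$. Hence it carries $\beta$ to the tensor product of the conjugation action with $\Ad U$, for which $P$ is invariant.
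\end{proof}

This recovers the equivalence of \cite{klq2}, without assuming $M\ideal N$.

\section{Growth of representations}\label{growth}

In this section $L\ideal G$ contains $H$ and has (VN). A \emph{level} is a compactly generated group $K$ with $H<K<L$, together with an open subgroup $C\ideal K$ contained in $H$. Put $\Gamma=K/C$. We do not distinguish elements and subgroups of $\Gamma$ from their preimages, so that $\HA_K=p\C[\Gamma]p$ and $X_K=p\C[\Gamma]$.

\subsection{Weights}
The group algebra of a polycyclic-by-finite group is Noetherian \cite{phall}. So finitely many elements $pg_i$ generate the left ideal $\sum_g\C[\Gamma]pg$. Multiplying by $p$ gives
\[
X_K=\sum_{i=1}^d\HA_K\,pg_i .
\]
For each $K$ we fix such elements once and for all, with $g_1=e$.

Let $\sigma$ be a representation of $\HA_K$. For a sesquilinear form $\kappa$ write $\kappa(f)=\kappa(f,f)$. Let $\CC(K,\sigma)$ be the cone of positive semidefinite forms on $X_K$ satisfying
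\[
\kappa(af,f')=\kappa(f,a^*f'),\qquad \kappa(af)\le\|\sigma(a)\|^2\kappa(f)\qquad(a\in\HA_K).
\]
It contains the nonzero forms $\ip{\sigma(fp)\xi,\sigma(f'p)\xi}$. Put $|\kappa|=\sum_i\kappa(pg_i)$. For fixed $f$ we have $\kappa(f)\le c|\kappa|$, so the base $\{|\kappa|=1\}$ is compact in the pointwise topology.

The group $K$ acts on the cone by $(g\kappa)(f,f')=\kappa(fg,f'g)$. The \emph{weight} of $\sigma$ is
\[
w(g)=\sup\{|g\kappa|:|\kappa|=1\}.
\]
It is submultiplicative and constant on cosets of $C$, and it does not depend on $C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{wbound}
pg_ig=\sum_ja_{ij}\,pg_j\ \text{ for all }i\quad\Longrightarrow\quad w(g)\le\sum_{i,j}\|\sigma(a_{ij})\|^2 .
\end{equation}

\subsection{Exponents}
Fix a level, and use the notation of Subsection~\ref{affine}. Let $Z\ni e$ be a transversal for $\Lambda$ in $\Gamma$, and put $K_1=\Lambda H$. Let $\sigma$ be a representation of $\HA_{K_1}$, with weight $w$.

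Call $\lambda\in\fa$ an \emph{exponent} of $\sigma$ if some nonzero $\kappa\in\CC(K_1,\sigma)$ satisfies $n\kappa=e^{2\lambda(n)}\kappa$ for all $n\in\Lambda$. Then $e^{2\lambda(n)}\le w(n)$. For a nonempty finite set $S\subset\Lambda$ put
\[
\rho(S)=\lim_k\Bigl(\max_{n\in S^k}w(n)\Bigr)^{1/k}.
\]

\begin{lem}\label{cone}
We have $\rho(S)\le\max\{1,\sup e^{2\lambda(n)}\}$, where the supremum is over all $n\in S$ and all exponents $\lambda$.
\end{lem}

\begin{proof}
Let $F\ni e$ be a finite set generating $\Lambda$ as a semigroup. Put $\Phi=\sum_{n\in F}n$ and $r=\lim_k(\sup_{|\kappa|=1}|\Phi^k\kappa|)^{1/k}\ge1$. We claim that
\begin{equation}\label{radius}
r=\sum_{n\in F}e^{2\lambda(n)}\quad\text{for some exponent }\lambda.
\end{equation}

First we find an eigenvector of $\Phi$. For $s>r$ put $\kappa^{(s)}=\sum_{k\ge0}s^{-k}\Phi^k\kappa$. Suppose that $|\kappa^{(s)}|\le c|\kappa|$ for all $s>r$ and all $\kappa$. Then $\nu(\kappa)=\sum_kr^{-k}|\Phi^k\kappa|$ satisfies $|\kappa|\le\nu(\kappa)\le c|\kappa|$, and
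\[
\nu(\Phi\kappa)=r\bigl(\nu(\kappa)-|\kappa|\bigr)\le r(1-1/c)\,\nu(\kappa).
\]
This contradicts the definition of $r$. So there are $s_j\to r$ and $\kappa_j$ in the base with $|\kappa_j^{(s_j)}|\to\infty$. Since $\kappa^{(s)}-s\inv\Phi\kappa^{(s)}=\kappa$, a cluster point of the normalized forms $\kappa_j^{(s_j)}$ satisfies $\Phi\kappa=r\kappa$.

Let $\Lambda=\Lambda_1\supset\Lambda_2\supset\cdots$ be the lower central series. Let $\CC_i$ be the cone of $\Lambda_i$-fixed forms with $\Phi\kappa=r\kappa$. It is nonzero for large $i$. Suppose $\CC_{i+1}\ne0$, and let $\kappa$ be an extreme point of its base. An element $n\in\Lambda_i$ is central modulo $\Lambda_{i+1}$, so $n\kappa\in\CC_{i+1}$. Also $n\in F^k$ for some $k$, so $r^k\kappa-n\kappa=\Phi^k\kappa-n\kappa$ lies in $\CC_{i+1}$. By extremality, $n\kappa=\chi(n)\kappa$ for a homomorphism $\chi:\Lambda_i\to(0,\infty)$.

If $i\ge2$, then $\Lambda_i$ is generated by commutators $n=[x,y]$ with $y\in\Lambda_{i-1}$. For these, $n^{k^2}\equiv[x^k,y^k]$ modulo $\Lambda_{i+1}$, so $\chi(n)^{\pm k^2}\le c^k$ for all $k$. Hence $\chi=1$ and $\CC_i\ne0$. Descending to $i=1$ proves \eqref{radius}.

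Let $b$ be the bound asserted in the lemma. Take $F=S^m\cup F_0$, where $F_0\ni e$ is a fixed finite set of semigroup generators. Then
\[
\rho(S)^m\le r\le|S^m|\,b^m+\sum_{n\in F_0}w(n).
\]
Since $|S^m|$ grows polynomially, $\rho(S)\le b$.
\end{proof}

\begin{lem}\label{state}
Let $\lambda\ne0$ be an exponent of $\sigma$. There is a state $\psi$ of $\overline{\sigma(\HA_{K_1})}$ such that:
\begin{enumerate}
\item $|\psi(g)|\le e^{|\lambda||\bar g|}$ for $g\in K_1$;
\item if $z\in\Lambda$ commutes with $H_\lambda$, then
\[
\psi(z\inv pz)^{1/2}\ge[H:C]\inv e^{\lambda(z)}-\max_{h\in H\setminus H_\lambda}e^{\ip{h\lambda,\bar z}},
\]
where an empty maximum is $0$.
\end{enumerate}
In particular, for $z_k$ as in Lemma~\ref{zk} and all large $k$,
\begin{equation}\label{lower}
\|\sigma(pz_kp)\|^2\ge\psi(z_k\inv pz_k)\ge c\,e^{2\lambda(z_k)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa$ be an eigenform for $\lambda$. The elements $pn$, $n\in\Lambda$, span $X_{K_1}$, and $\kappa(pn)=e^{2\lambda(n)}\kappa(p)$. So we may assume $\kappa(p)=1$. Then $\psi(a)=\kappa(a,p)$ satisfies $|\psi(a)|\le\|\sigma(a)\|$ and $\psi(a^*a)=\kappa(a)$, and so defines a state.

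The element $pnp$ is the average over $h\in H$ of $p\,h\inv nh$, which has $\kappa$-length $e^{\ip{h\lambda,\bar n}}$. The triangle inequality gives (i) and (ii). Finally $\ip{h\lambda,\lambda}<|\lambda|^2$ for $h\notin H_\lambda$, and this gives \eqref{lower}.
\end{proof}

We need one more estimate. Suppose that $\sigma$ is a subrepresentation of the restriction of a representation $\tau$ of $\HA_K$, with projection $P$. For $g\in Z$ and unit vectors $\xi$, the forms $\ip{P\tau(fgp)\xi,P\tau(f'gp)\xi}$ lie in a bounded subset of $\CC(K_1,\sigma)$. Therefore
\begin{equation}\label{coef}
\|P\tau(pngp)\|^2\le c\,w(n)\qquad(n\in\Lambda,\ g\in Z).
\end{equation}

\begin{prop}\label{grows}
Suppose that a representation $\pi$ of $\HA_K$ is not positive. Then its restriction to $\HA_{K_1}$ has a nonzero exponent. Moreover, there are $z\in K$ and $\delta>0$ with $\|\pi(pz^jp)\|\ge e^{j\delta}$ for all large $j$.
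\end{prop}

\begin{proof}
Suppose there is no nonzero exponent. By Lemma~\ref{cone} and \eqref{coef}, $\|\pi(pgp)\|\le c_\varepsilon e^{\varepsilon\ell(g)}$ for every $\varepsilon>0$, where $\ell$ is a word length on $\Gamma$. We now argue as in \cite{hul}. Let $B_m$ be the ball of radius $m$, and let $a=a^*\in\HA_K$ be supported in $B_l$. Then
\[
\|\pi(a)\|^k\le c_\varepsilon e^{\varepsilon kl}\|a^k\|_{\ell^1(\Gamma)}
\le c_\varepsilon e^{\varepsilon kl}|B_{kl}|^{1/2}\|a^k\|_{\ell^2(\Gamma)}
\le c_\varepsilon e^{\varepsilon kl}|B_{kl}|^{1/2}\|a\|_A^k .
\]
Polynomial growth gives $\|\pi(a)\|\le\|a\|_A$, so $\pi$ is positive, a contradiction.

Now let $\lambda$ be a nonzero exponent, and take $z=z_k$ with $k$ large. Then $\lambda(z)>0$, and $\lambda(z)>\ip{h\lambda,\bar z}$ for $h\notin H_\lambda$. Apply Lemma~\ref{state}(ii) to $z^j$ and take $\delta=\lambda(z)/2$.
\end{proof}

From now on $\pi$ is a representation of the whole algebra $\HA$. Call $x\in G$ \emph{admissible} if $C\subset x\inv Hx\subset K$. In that case every element of $xK$ is admissible. The space
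\[
Y_x=\spn\{py:y\in xK\}
\]
is a left module over $\HA_{xKx\inv}$, and $Y_x^*Y_x\subset\C[\Gamma]$.

\begin{prop}\label{theta}
Let $\lambda\ne0$ be an exponent of the restriction of $\pi$ to $\HA_{K_1}$. There is a function $\Theta$ on $\Gamma$ such that:
\begin{enumerate}
\item $\Theta(g)=0$ unless $g\lambda=-\lambda$, and $|\Theta(g)|\le e^{-\ip{\lambda,\bar g}}$ for all $g$;
\item $\Theta(p)>0$;
\item $0\le\Theta(f^*a^*af)\le\|\pi(a)\|^2\,\Theta(f^*f)$ whenever $x$ is admissible, $f\in Y_x$ and $a\in\HA_{xKx\inv}$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend the state $\psi$ of Lemma~\ref{state} to a state of $\overline{\pi(\HA)}$. We first show that its bound persists on all of $K$:
\begin{equation}\label{sharp}
|\psi(g)|\le e^{|\lambda||\bar g|}\qquad(g\in K).
\end{equation}

Let $\tau$ be the GNS representation of $\psi$, with cyclic vector $\xi$. Let $\sigma$ be the representation of $\HA_{K_1}$ on the closure of $\tau(\HA_{K_1})\xi$. Lemmas~\ref{state}(i) and~\ref{iterate} give $\|\sigma(pgp)\|\le e^{|\lambda||\bar g|}$ for $g\in K_1$. If $\mu\neq0$ is an exponent of $\sigma$, then \eqref{lower} for $\mu$ gives $ce^{k|\mu|^2}\le e^{k|\lambda||\mu|}$ for large $k$. Hence $|\mu|\le|\lambda|$.

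Let $w$ be the weight of $\sigma$. By \eqref{coef}, $|\psi(ng)|^2\le c\,w(n)$ for $n\in\Lambda$ and $g\in Z$.

Now fix $g\in K$ and an even integer $m>0$. Put $a=pgp$ and $S=\Lambda\cap Z\Sigma_g^mZ\inv$. Then $\Sigma_g^{mk}\subset S^kZ$. Also $|\bar n|\le m|\bar g|+c'$ for $n\in S$, with $c'$ independent of $m$. We have
\[
|\psi(g)|^{2mk}\le\psi\bigl((a^*a)^{mk/2}\bigr)^2\le c\max_{n\in S^k}w(n).
\]
By Lemma~\ref{cone}, $|\psi(g)|^{2m}\le\rho(S)\le e^{2|\lambda|(m|\bar g|+c')}$. Letting $m\to\infty$ proves \eqref{sharp}.

With $z_k$ as in Lemma~\ref{zk}, put
\[
\Theta^{(k)}(g)=e^{-2\lambda(z_k)}\,\psi(z_k\inv gz_k).
\]
The cocycle takes $z_k\inv gz_k$ to
\[
v_k=\bar g+g\bar z_k-\bar z_k=k(g\lambda-\lambda)+O(1).
\]
If $g\lambda\ne-\lambda$, then $|g\lambda-\lambda|<2|\lambda|$, so $\Theta^{(k)}(g)\to0$ by \eqref{sharp}. If $g\lambda=-\lambda$, then
\[
|\lambda||v_k|=-\ip{\lambda,v_k}+o(1)=2\lambda(z_k)-\ip{\lambda,\bar g}+o(1).
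\]
So a subsequence of $\Theta^{(k)}$ converges pointwise to a function $\Theta$ satisfying (i). Part (ii) follows from \eqref{lower}. Each $\Theta^{(k)}$ satisfies (iii), because $fz_kp\in\HA$ and $\psi$ is a state of $\overline{\pi(\HA)}$. Hence so does $\Theta$.
\end{proof}

\subsection{Scaling}
Keep $\pi$, $\lambda$ and $\Theta$ as above. For $t\ge1$ put
\[
\Theta_t(g)=e^{-(t-1)\ip{\lambda,\bar g}}\,\Theta(g).
\]
Note that $\Theta_t(p)=\Theta(p)$. By Proposition~\ref{theta}(i), for fixed $g\in\Gamma$ and all $n\in\Lambda$,
\begin{equation}\label{decay}
|\Theta_t(gn)|\le c\,e^{t\lambda(n)},\qquad|\Theta_t(n\inv gn)|\le c\,e^{2t\lambda(n)}.
\end{equation}

\begin{lem}\label{scalepos}
If $x$ is admissible, the form $\Theta_t(f'^*f)$ is positive semidefinite on $Y_x$. For $y\in xK$, the vector $py$ is null for this form if and only if $\Theta(y\inv py)=0$.
\end{lem}

\begin{proof}
Let $H'=x\inv Hx$, and choose $v\in\fa$ with $\bar h=v-hv$ for $h\in H'$. The positive function
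\[
D(g)=\exp\bigl((t-1)\ip{g\lambda,\bar g-v}\bigr)
\]
on $\Gamma$ is left $H'$-invariant, since $\overline{hg}-v=h(\bar g-v)$. If $\Theta(g'^{-1}g)\ne0$, then $g\lambda=-g'\lambda$, and so
\[
-\ip{\lambda,\overline{g'^{-1}g}}=-\ip{g'\lambda,\bar g-\overline{g'}}
=\ip{g\lambda,\bar g-v}+\ip{g'\lambda,\overline{g'}-v}.
\]
Hence $\Theta_t(g'^{-1}g)=D(g)D(g')\Theta(g'^{-1}g)$ for all $g,g'\in\Gamma$. Thus the linear map $pxg\mapsto D(g)\,pxg$ of $Y_x$ is well defined, and it pulls the form of $\Theta$ back to that of $\Theta_t$. Now use Proposition~\ref{theta}(iii).
\end{proof}

\begin{lem}\label{compare}
Let $y$ be admissible, with $\Theta(y\inv py)\ne0$. Let $K'$ be compactly generated, with $H<K'<yKy\inv$. Let $\sigma$ be a representation of $\HA_{K'}$ with weight $w'$, and suppose that the form $\kappa(f,f')=\Theta_t(y\inv f'^*fy)$ belongs to $\CC(K',\sigma)$. Then
\[
e^{2t\lambda(y\inv ny)}\le w'(n)\qquad(n\in K'\cap y\Lambda y\inv).
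\]
\end{lem}

\begin{proof}
By Lemma~\ref{scalepos}, $\kappa\ne0$. Put $m=y\inv ny$, and let $g_i$ be the elements fixed for $K'$. By \eqref{decay},
\[
|n^{-k}\kappa|=\sum_i\Theta_t\bigl(m^k(y\inv g_i\inv pg_iy)m^{-k}\bigr)\le c\,e^{-2tk\lambda(m)} .
\]
Since $0<|\kappa|\le w'(n)^k|n^{-k}\kappa|$ for all $k$, the result follows.
\end{proof}

For $g\in L$ put $K_g=\ip{H,g}$. Let $w_g$ be the weight of the restriction of $\pi$ to $\HA_{K_g}$, and let $W(g)$ be the maximum of $w_g$ on $\Sigma_g$. It is essential that $W(g)$ depends neither on the level nor on $\Theta$.

\begin{lem}\label{scalebound}
Let $x$ be admissible, $g\in xKx\inv$ and $a=pgp$. Then
\[
\Theta_t(f^*a^*af)\le W(g)^t\,\Theta_t(f^*f)\qquad(f\in Y_x).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{iterate} it suffices to show that $\Theta_t(y\inv(a^*a)^ky)\le c\,W(g)^{tk}$ for each $y\in xK$, with $c$ independent of $k$. If $py$ is null, the left side vanishes.

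Otherwise Proposition~\ref{theta}(iii) allows us to apply Lemma~\ref{compare} with $t=1$, $K'=K_g$ and $\sigma=\pi$. Thus $e^{2\lambda(y\inv ny)}\le w_g(n)$ on $K_g\cap y\Lambda y\inv$. This subgroup has finite index in $K_g$, so each $\gamma\in K_g$ is $\gamma_jn$ with $n$ in the subgroup and $\gamma_j$ in a fixed finite set. By \eqref{decay},
\[
|\Theta_t(y\inv\gamma y)|\le c\,e^{t\lambda(y\inv ny)}\le c\,w_g(n)^{t/2}\le c'\,w_g(\gamma)^{t/2}.
\]
Finally, $(a^*a)^k$ is an average of elements $\gamma\in\Sigma_g^{2k}$, and for these $w_g(\gamma)\le W(g)^{2k}$.
\end{proof}

\section{Enveloping crossed products}\label{envelope}

\begin{thm}\label{main}
Let $H$ be a compact open subgroup of a totally disconnected locally compact group $G$. Let $L\ideal G$ contain $H$, and let $(I,G/L,\beta)$ be the action \eqref{defI}.
\begin{enumerate}
\item $pAp$ is Morita-Rieffel equivalent to $I\times_\beta G/L$.
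\item A representation of $\HA$ extends to $pAp$ if and only if its restriction to $\HA_L$ extends to $pC^*(L)p$.
\end{enumerate}
Suppose in addition that $H$ lies in some subnormal subgroup of $G$ with property \textup{(VN)}.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $C^*(\HA)$ exists, then $C^*(\HA)=pAp$. Hence $C^*(\HA)$ is Morita-Rieffel equivalent to $I\times_\beta G/L$.
\item If every open subgroup of $H$ has odd index, then $C^*(\HA)$ exists.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Propositions~\ref{corner} and~\ref{restrict}. The remaining assertions about $C^*(\HA)$ and $pAp$ do not involve $L$. So by Lemma~\ref{radical} we may assume that $L$ has (VN).

Suppose that $\pi$ is a representation of $\HA$ which is not positive. By (ii), it fails to be positive on $\HA_{K_0}$ for some level $(K_0,C_0)$. Propositions~\ref{grows} and~\ref{theta} give $\lambda\ne0$ and $\Theta$ at this level. Since $\Theta(p)\ne0$, some $h\in H/C_0$ satisfies $h\lambda=-\lambda$. This element has even order, and (iv) follows.

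For (iii) we show that $C^*(\HA)$ does not exist. Take $z\in K_0$ and $\delta>0$ as in Proposition~\ref{grows}. Let $g_1,\dots,g_d$ be the elements fixed for $K_0$, and write $pg_iz=\sum_ja_{ij}\,pg_j$ with $a_{ij}\in\HA_{K_0}$. Put
\[
b=\sum_{i,j}a_{ij}^*a_{ij}.
\]
For each $t\ge1$ we construct a representation of $\HA$ in which $b$ has norm at least $e^{t\delta}/2d^2$.

Let $E\subset L$ and $F\subset G$ be finite sets, with $e\in F$. Choose a level $(K,C)$ such that $K$ contains $K_0$ and all $x\inv\ip{H,E}x$ for $x\in F$, and such that every $x\in F$ is admissible. We now use the notation of Section~\ref{growth} for this level.

Choose $m\ge1$ with $z^m\in\Lambda$. By \eqref{coef}, the restriction of $\pi$ to $\HA_{K_1}$ has $\rho(\{z^m\})\ge e^{2m\delta}$. By Lemma~\ref{cone} it has an exponent $\lambda$ with $\lambda(z^m)\ge m\delta/2$. Form the corresponding $\Theta$ and $\Theta_t$.

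By Lemmas~\ref{scalepos} and~\ref{scalebound} with $x=e$, the form $\Theta_t(f'^*f)$ on $X_K$ defines a representation $\sigma$ of $\HA_K$. Let $w'$ be the weight of its restriction to $\HA_{K_0}$. Lemma~\ref{compare}, with $y=e$ and $K'=K_0$, gives $e^{tm\delta}\le w'(z^m)\le w'(z)^m$. By \eqref{wbound},
\[
e^{t\delta}\le w'(z)\le\sum_{i,j}\|\sigma(a_{ij})\|^2\le d^2\|\sigma(b)\|.
\]
So there is $u\in X_K$ for which the $H$-biinvariant function $\psi_{E,F}(g)=\Theta_t(u^*gu)$ on $K$ satisfies
\begin{equation}\label{big}
\psi_{E,F}(p)=1,\qquad\psi_{E,F}(b)\ge e^{t\delta}/2d^2 .
\end{equation}
If $x\in F$ and $f\in Y_x$, then $fu\in Y_x$. So for $g\in E$ and $a=pgp$, Lemmas~\ref{scalepos} and~\ref{scalebound} give
\begin{equation}\label{uniform}
0\le\psi_{E,F}(f^*a^*af)\le W(g)^t\,\psi_{E,F}(f^*f).
\end{equation}
In particular, $|\psi_{E,F}(g)|^2\le W(g)^t$ for $g\in E$.

As $E$ and $F$ increase, a subnet of $\psi_{E,F}$ therefore converges pointwise to a function $\psi$ on $L$. Any $f\in\HA_{xL}$ lies in $Y_x$ once $E$ and $F$ are large enough. So \eqref{big} and \eqref{uniform} pass to the limit, and $\psi$ satisfies the hypotheses of Lemma~\ref{induce}. That lemma provides the required representation. Letting $t\to\infty$, we see that $C^*(\HA)$ does not exist.
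\end{proof}

\begin{cor}\label{semidirect}
Let \eqref{setup} be a Schlichting pair with $R$ subnormal in $Q$. Suppose either that $N$ is nilpotent, or that $M\ideal N$ and $N$ has polynomial growth. If $C^*(\HA)$ exists, then it equals $pAp$. If moreover $R\ideal Q$, it is Morita-Rieffel equivalent to $I_0\times Q/R$.
\end{cor}

\begin{proof}
The subgroup $NR=NH$ is subnormal, and it has (VN) by Lemma~\ref{NH}. Apply Theorem~\ref{main} and Corollary~\ref{old}.
\end{proof}

\begin{cor}
Let $(G_0,H_0)$ be any Hecke pair in which $G_0$ has a nilpotent normal subgroup with nilpotent quotient. Then \textup{(iii)} and \textup{(iv)} of Theorem~\ref{main} hold for the Schlichting completion $(G,H)$ of its reduction.
\end{cor}

\begin{proof}
Taking closures gives a closed nilpotent $N\ideal G$ with $G/N$ nilpotent. So $NH$ is subnormal, and it has (VN) by Lemma~\ref{NH}.
\end{proof}

This includes all Hecke pairs in metabelian groups, and in groups of triangular matrices over a commutative ring.

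When $N$ is abelian we can decide the existence problem. For a continuous homomorphism $\chi:N\to\C^\times$ and $s\in Q$, put $(s\chi)(n)=\chi(s\inv ns)$. Call $\chi$ an \emph{obstruction} if:
\begin{itemize}
\item $\chi|_M=1$ and $|\chi|\not\equiv1$;
\item $1/\bar\chi\in R\chi$;
\item $\sup\{|(s\chi)(n)|:s\in Q,\ (s\chi)|_M=1\}<\infty$ for every $n\in N$.
\end{itemize}

\begin{thm}\label{abelian}
In \eqref{setup}, let $N$ be abelian and $R\ideal Q$. The following are equivalent:
\begin{enumerate}
\item $C^*(\HA)$ exists;
\item $C^*(\HA)=pAp$;
\item there is no obstruction.
\end{enumerate}
In this case $C^*(\HA)$ is Morita-Rieffel equivalent to $C_0(\Omega/R)\times Q/R$, where $\Omega=\bigcup_{s\in Q}(sMs\inv)^\perp\subset\widehat N$.
\end{thm}

\begin{proof}
Take $L=NR$. Theorem~\ref{main} gives (i)$\iff$(ii). The last statement follows from Corollary~\ref{old}, because $I_0\cong C_0(\Omega/R)$.

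We have $\HA_L\cong\C[N/M]^R$, with closure $C(M^\perp)^R$ in $A$. Each $n\in N/M$ is a root of the monic polynomial
\begin{equation}\label{poly}
\prod_{n'\in Rn}(X-n'),
\end{equation}
whose coefficients lie in $\HA_L$. By integrality, every character of $\HA_L$ is induced by some $\chi:N/M\to\C^\times$.

The orbit $R\chi$ is determined by this character. Indeed, two distinct orbits are disjoint compact sets, so they remain disjoint on some finitely generated $R$-invariant subgroup. There they are finite, and interpolation followed by averaging separates them. It follows that $\chi$ gives a $*$-character if and only if $1/\bar\chi\in R\chi$, and a contractive one if and only if $|\chi|\equiv1$.

For $s\in Q$ put $v_s=psp$. Since $p_R$ commutes with $s$ and $N$ is abelian, $v_s$ is a partial isometry and $\HA_{sL}=v_s\HA_L$. For $a\in\HA_L$ we have
\begin{equation}\label{partial}
\chi(v_s^*av_s)=\begin{cases}(s\chi)(a)&\text{if }(s\chi)|_M=1,\\0&\text{otherwise.}\end{cases}
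\end{equation}

Suppose that a representation $\pi$ of $\HA$ is not positive. By Proposition~\ref{restrict}, the commutative algebra $\overline{\pi(\HA_L)}$ has a character $\chi$ with $|\chi|\not\equiv1$. If $(s\chi)|_M=1$, then \eqref{partial} gives $|(s\chi)(a)|\le\|\pi(a)\|$. Applying this to the coefficients of \eqref{poly} bounds $|(s\chi)(n)|$ independently of $s$. So $\chi$ is an obstruction.

Conversely, let $\chi$ be an obstruction. Since $R\ideal Q$, each $s\chi$ which is trivial on $M$ is a $*$-character of $\HA_L$. These characters are uniformly bounded on each element of $\HA_L$. By \eqref{partial}, $\chi$ satisfies the hypotheses of Lemma~\ref{induce}. The resulting representation is not positive, since $\chi$ is not contractive.
\end{proof}

\begin{q}\label{open}
Does $C^*(\HA)=pAp$ whenever $C^*(\HA)$ exists and $G$ is solvable, or merely amenable? Our proof uses nilpotence in Lemma~\ref{cone}, and we have neither a proof nor a counterexample in this generality.
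\end{q}

\section{Examples}\label{examples}

We begin by showing that the extra hypothesis in Theorem~\ref{main}(iii) cannot be dropped, even in the setting of \cite{klq2}.

\begin{ex}\label{triangle}
Let $G$ be the discrete Coxeter group generated by involutions $s_1,s_2,s_3$ with
\[
(s_1s_2)^3=(s_1s_3)^3=(s_2s_3)^4=e,
\]
and let $H=\ip{s_1}$. This is a Schlichting pair of the form \eqref{setup}, where $N$ is the subgroup of elements of even length, $M=\{e\}$ and $Q=R=H$.

\begin{prop}
For this pair $C^*(\HA)$ exists, but its canonical map onto $C^*(pL^1(G)p)$ is not injective. In particular $C^*(\HA)\ne pAp$.
\end{prop}

\begin{proof}
The projections $p_i=(1+s_i)/2$ generate $\C[G]$ as a unital algebra, and $p=p_1$. The relations of order $3$ make the $s_i$ conjugate. So $p_i=x_ipx_i\inv$ for some $x_i\in G$, with $x_1=e$. Put $a_{ij}=px_i\inv x_jp$. Then
\[
p\,p_{i_1}\cdots p_{i_k}\,p=a_{1i_1}a_{i_1i_2}\cdots a_{i_k1},
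\]
so the $a_{ij}$ generate $\HA$. Moreover $a_{ij}^*a_{ij}=x_j\inv p_jp_ip_jx_j$ lies in $\HA_K$ for the finite group $K=x_j\inv\ip{s_i,s_j}x_j\supset H$. As $\HA_K$ is a finite-dimensional $C^*$-algebra, $\|\pi(a_{ij})\|\le1$ in every representation $\pi$. Hence $C^*(\HA)$ exists.

Let $B$ be the symmetric bilinear form with basis $\alpha_1,\alpha_2,\alpha_3$ given by $B(\alpha_i,\alpha_i)=1$ and
\[
B(\alpha_1,\alpha_2)=B(\alpha_1,\alpha_3)=-\tfrac12,\qquad B(\alpha_2,\alpha_3)=-\tfrac1{\sqrt2}.
\]
The geometric representation of $G$, twisted by the sign character, is
\[
\sigma(s_i)v=2B(v,\alpha_i)\alpha_i-v .
\]
It preserves $B$, and $\sigma(p)v=B(v,\alpha_1)\alpha_1$ has rank one. So
\[
\chi(pgp)=B(\sigma(g)\alpha_1,\alpha_1)
\]
defines a character of $\HA$. It is a $*$-character, because the right side is real and is unchanged when $g$ is inverted. For $g=s_3s_2s_3$ we compute
\[
-\sigma(g)\alpha_1=\alpha_1+(1+\sqrt2)\alpha_2+(2+\sqrt2)\alpha_3 .
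\]
Hence $\chi(pgp)=\frac12+\sqrt2>1=\|pgp\|_1$, and $\chi$ does not extend to $pL^1(G)p$.
\end{proof}
\end{ex}

\begin{ex}
Both alternatives of Theorem~\ref{abelian} occur. Let $N=\Z[1/2]$ be discrete, $M=\{0\}$ and $R=\{\pm1\}$. If $Q=R$, then $\chi(n)=e^n$ is an obstruction, and $C^*(\HA)$ does not exist. If $Q=\{\pm2^k:k\in\Z\}$, then every nonzero homomorphism $N\to\R$ has an unbounded orbit, so there is no obstruction. In this case $C^*(\HA)=pAp$, although the subalgebra $\HA_{NR}$ has no enveloping $C^*$-algebra. This is why the proof of Theorem~\ref{main}(iii) must control all conjugates of $H$ at once.
\end{ex}

\begin{ex}
When $R$ is not normal, one might hope to keep the ideal of \cite{klq2} and replace $Q/R$ by the Hecke pair $(Q,R)$. This would require $p_Rsp_Ms\inv p_R\in\overline{ApA}$ for all $s\in Q$. For \emph{every} Schlichting pair $(Q,R)$ with $R$ not normal, this fails for a suitable abelian $N$.

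Take $N=\{\pm1\}^{Q/R}$ and $M=\{n:n(R)=1\}$. Choose $s$ with $R\not\subset sRs\inv$. Let $\omega$ be the representation of $R$ on the functions on $RsR/R$ with sum zero. It has no nonzero $R$-fixed vector, but it has one fixed by $R\cap sRs\inv$. Induce $nr\mapsto n(R)\omega(r)$ from $NR$ to $G$. In the induced representation, $p_M$ projects onto the fiber over the coset $R$, so $p$ acts as $0$. The fiber over $s\inv R$ is the range of $s\inv p_Ms$, and it contains a nonzero vector fixed by $R\cap s\inv Rs$. So $p_Rs\inv p_Msp_R$ acts nontrivially, and does not lie in $\overline{ApA}$.

Parts (i) and (ii) of Theorem~\ref{main} still apply to non-normal $R$. For instance, for the completion of $(\Q^2\rtimes\mathrm{GL}(2,\Q),\,\Z^2\rtimes\mathrm{GL}(2,\Z))$, which lies outside \cite[Theorem~4.1]{klq2}, one may take $L$ to be the kernel of $|\det|$. This gives a crossed product by the group of positive rationals.
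\end{ex}

\end{document}
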